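\documentclass[aps,prd,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand*{\Lag}{{\cal L}}
\newcommand*{\Ham}{{\cal H}}
\newcommand*{\p}{\partial}
\newcommand*{\psib}{{\bar\psi}}
\newcommand*{\Psib}{{\bar\Psi}}
\newcommand*{\sigmab}{{\bar\sigma}}
\newcommand*{\op}[1]{{\mathsf{#1}}}
\newcommand*{\lead}{{\rm lead}}

\begin{document}

\title{Ghost-free scalar-fermion interactions with arbitrarily many derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study local Lagrangians of $n$ scalar fields and $N$ Weyl fermions with any
finite number of derivatives. We prove that the absence of fermionic ghosts is
decided by the fermion-free and bilinear parts alone, so that all terms with four
or more fermions are arbitrary. For Lagrangians with first derivatives, we replace
the maximally degenerate condition of Kimura, Sakakihara, and Yamaguchi by a
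weaker degeneracy condition and a positivity condition, which together are
necessary and sufficient. When the bosonic kinetic matrix is invertible and the
bilinear part is of first order with positive norm, we bring the whole action to
canonical form by a local field redefinition with a local inverse. The
redefinition, its inverse, and the Hamiltonian have finitely many terms, because
the exclusion principle forces the elimination of higher derivatives to terminate.
We exhibit infinitely many ghost-free theories that are not covariantly equivalent
to any first-derivative theory with an invertible scalar kinetic matrix.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Nondegenerate higher time derivatives bring extra degrees of freedom (d.o.f.), and
these are ghosts~\cite{Woodard}. For bosons, one avoids them by arranging
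second-order equations~\cite{Horndeski} or a degenerate kinetic
matrix~\cite{Langlois}. One can also eliminate higher derivatives order by order
in a coupling constant~\cite{Damour,Grosse}. That procedure generally produces an
infinite series and discards solutions, so it does not show that the original
theory is healthy.

For fermions, a term with two first derivatives is already
dangerous~\cite{Henneaux}. Kimura, Sakakihara, and Yamaguchi~\cite{KSY1,KSY2}
analyzed Lagrangians with first derivatives of scalars and fermions. With $A$ and
$D$ the scalar and fermionic blocks of the kinetic matrix, and ${\cal B}$ and
${\cal C}$ the mixed blocks, they imposed the maximally degenerate condition
\begin{equation}
D-{\cal C}A^{-1}{\cal B}=0\,,
\label{MDC}
\end{equation}
together with a determinant condition which makes the resulting primary
constraints second class. In Ref.~\cite{KSY2} they solved Eq.~\eqref{MDC} for one
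Weyl field and Lagrangians quadratic in the derivatives. They also found a cross
term that survives every derivative-free redefinition. Higher derivatives and
derivative-dependent redefinitions were left open.

Later work has concentrated on spinors coupled to scalar-tensor gravity, for which
further restrictions were proposed in Refs.~\cite{Takahashi,Ikeda}. Deffayet and
Garcia-Saenz~\cite{Deffayet} argued that higher derivatives multiplying spinors
are often harmless, because the equations become triangular when the fields are
expanded in the generators of a Grassmann algebra. This level expansion had been
used for the Cauchy problem of supergravity~\cite{Bao}. Ganz and
Tsampodimos~\cite{Ganz} recently combined it with a Hamiltonian analysis and
showed that disformally coupled Dirac fields produce no ghost. Their action is
bilinear in the spinor and linear in its velocity, and the nilpotent part of the
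constraints is handled recursively. The level expansion counts initial data one
level at a time. It does not tell us whether there is a closed local evolution
equation, or a local Hamiltonian, valid at all levels at once. Nilpotency alone
does not settle this, since each differentiation creates new anticommuting
variables. Finite answers are known in special cases. Cheng, Ho, and
Yeh~\cite{Cheng} noted that perturbative reduction in mechanics leaves finitely
many fermionic monomials on the reduced phase space, and Kuzenko and
Tyler~\cite{Kuzenko} constructed finite redefinitions relating Goldstino actions.

In the present paper, we show that this finiteness is general and holds off shell.
A nonzero product of $q$ fermions at one point needs at least of order $q^{5/4}$
derivatives, whereas the iterations of interest supply a number that grows only
linearly in $q$. They therefore stop. This gives a necessary and sufficient
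ghost-free criterion at any derivative order, its explicit solution for
first-derivative Lagrangians with any $n$ and $N$, an exact canonical form of the
action, and an invertibility criterion for redefinitions involving fermions.

This paper is organized as follows. Section~\ref{sec:II} sets up the problem and
proves the termination bound. Section~\ref{sec:III} states the ghost-free
conditions and works them out. In Sec.~\ref{sec:IV}, we construct the canonical
form. In Sec.~\ref{sec:V}, we complete the proof of the general criterion using
the field equations. Section~\ref{sec:VI} treats field redefinitions, and
Sec.~\ref{sec:VII} summarizes. Appendix~\ref{app:A} contains a technical
estimate, and Appendix~\ref{app:B} an extension to gravity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General formalism for Lagrangians with higher derivatives}
\label{sec:II}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

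We consider $n$ real scalars $\phi^a$ and $N$ Weyl fields $\psi_I^\alpha$ in flat
space-time with signature $(+,-,-,-)$. We take $\sigma^\mu=(1,{\bm\sigma})$,
$\sigmab^\mu=(1,-{\bm\sigma})$, and
$\sigma^\mu\sigmab^\nu=\eta^{\mu\nu}+2\sigma^{\mu\nu}$. Derivatives with respect
to odd variables act from the left, and $\simeq$ means equality up to a total
derivative. We split the fermions into $4N$ real odd fields $\theta^A$, with
$i\psib_I\sigmab^0\dot\psi_I\simeq\frac i2\theta^T\dot\theta$. We write
$z=(\phi,\theta)$ and $z_K=\p^Kz$ for a multi-index $K=(K_0,K_1,K_2,K_3)$.

A \emph{local function} is a polynomial in finitely many $\theta_K$ whose
coefficients are smooth functions of finitely many $\phi_K$. Infinite series are
never included. The coefficients are considered near the values $\phi_K$ taken at
one point by a background that solves the fermion-free equations, and all
statements refer to such a neighborhood. The \emph{degree} of a term is its number
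of fermionic factors, and $f^{(q)}$ denotes the part of $f$ of degree $q$. The
Lagrangian is an arbitrary real even local function,
\begin{equation}
S=\int d^4x\,\Lag\,,\qquad
\Lag=\Lag^{(0)}+\Lag^{(2)}+\Lag^{(\geq4)}\,,\qquad
\Lag^{(2)}\simeq\frac i2\,\theta^T\op L\,\theta\,.
\label{action}
\end{equation}
Here $\op L$ is a real differential operator built from the scalars. It obeys
$\op L^*=-\op L$, where a star on an operator denotes the formal adjoint.

\subsection{Ghost-free condition}

We call $\phi$, $\dot\phi$, $\theta$, and their spatial derivatives the
\emph{data variables}. The field equations $E=\delta S/\delta z$ are
\emph{normal} if
\begin{equation}
E=\op U\begin{pmatrix}\ddot\phi-F\\ \dot\theta-G\end{pmatrix},
\label{normal}
\end{equation}
where $F$ and $G$ are local functions of the data variables, and $\op U$ is an
invertible operator respecting Grassmann parity. Throughout, an operator is called
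invertible only if it and its inverse are both differential operators of finite
order with local coefficients. Normal equations have exactly the same solutions as
$\ddot\phi=F$, $\dot\theta=G$. They leave $2n$ even and $4N$ odd initial functions
free, which amounts to $n+2N$ d.o.f. This is the property that
Refs.~\cite{KSY1,KSY2} obtain from Eq.~\eqref{MDC} and the determinant condition.

The \emph{leading system} is $E^\lead=(E^{(0)}_\phi,\,i\op L\theta)$. It consists
of the fermion-free scalar equation and the linear fermion equation. Taking the
part of degree zero of the scalar rows of Eq.~\eqref{normal}, and the part of
degree one of the fermionic rows, we get
\begin{equation}
E^\lead=\op U^\lead e\,,\qquad
\op U^\lead=\begin{pmatrix}\op U^{(0)}_{\phi\phi}&0\\
\op U^{(1)}_{\theta\phi}&\op U^{(0)}_{\theta\theta}\end{pmatrix},\qquad
e=\begin{pmatrix}\ddot\phi-F^{(0)}\\ \dot\theta-\Gamma\theta\end{pmatrix},
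\label{lead}
\end{equation}
where $G^{(1)}=\Gamma\theta$. The diagonal blocks make up the degree-zero part of
$\op U$, so they are invertible, and hence so is $\op U^\lead$. Thus normality of
$E$ implies normality of $E^\lead$.

We also need the fermions to have positive norm. On the shell
$\ddot\phi=F^{(0)}$, Eq.~\eqref{lead} gives $\op L=\op W\op T$, with
$\op T=\p_t-\Gamma$ and $\op W$ invertible. Dividing $\op W$ from the left by
$\op T^*=-\p_t-\Gamma^*$, we can write uniquely
\begin{equation}
\op W=\Omega+\op T^*\op Q\,,\qquad
\Lag^{(2)}\simeq\frac i2\theta^T\Omega\,\op T\theta
+\frac i2(\op T\theta)^T\op Q\,\op T\theta\,,
\label{Omega}
\end{equation}
where $\Omega$ contains no $\p_t$. Comparing powers of $\p_t$ in
$\op L+\op L^*=0$ gives first $\op Q^*=-\op Q$ and then $\Omega^*=\Omega$. The
last term in Eq.~\eqref{Omega} is quadratic in the field equation and does not
contribute to the symplectic form. Hence $\Omega$ is the degree-zero part of the
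fermionic symplectic form, whose inverse gives the anticommutator of the
$\theta$'s. Positive norm means
\begin{equation}
\int d^3x\,\chi^T\Omega\chi>0
\label{positive}
\end{equation}
for all scalar data in the neighborhood and all nonzero real commuting test
functions $\chi$ supported where those data are defined.

We call a theory \emph{ghost-free} if Eqs.~\eqref{normal} and \eqref{positive}
hold. The sign of the scalar kinetic term is a separate and familiar condition on
$\Lag^{(0)}$, which none of our arguments uses.

\subsection{Counting derivatives}

Fix integers $\kappa\geq1$ and $r\geq0$, and assign \emph{weights}
\begin{equation}
\|K\|=\kappa K_0+K_1+K_2+K_3\,,\qquad
w(\theta_K)=\|K\|\,,\qquad
w(\phi_K)=\max(\|K\|-r,0)\,.
\end{equation}
We write $w(f)\leq w$ if $f$ is a finite sum of monomials in the $z_K$ of total
weight at most $w$, with coefficients that are smooth functions of the bosonic
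variables of weight zero. Any given finite set of local functions has finite
weight once $r$ is large enough. The product and chain rules give
\begin{equation}
w(ff')\leq w(f)+w(f')\,,\qquad
w(\p^Kf)\leq w(f)+\|K\|\,,\qquad
w(\p f/\p z_K)\leq w(f)-w(z_K)\,.
\label{rules}
\end{equation}

Consider a nonzero monomial of degree $q$ and weight $w$, whose fermionic factors
carry $j_1,\dots,j_q$ derivatives. These factors must be distinct, and there are
$4N\binom{j+3}{3}$ odd variables with exactly $j$ derivatives. As in the filling
of a Fermi sea, for every integer $s\geq0$ we find
\begin{equation}
(s+1)q-w\leq\sum_{i=1}^q(s+1-j_i)
\leq4N\sum_{j=0}^s(s+1-j)\binom{j+3}{3}
=4N\binom{s+5}{5}\equiv C_s\,.
\label{fermi}
\end{equation}
We obtain the termination bound
\begin{equation}
\text{a term with}\quad w\leq sq+b\quad\text{vanishes if}\quad q>C_s+b\,.
\label{pauli}
\end{equation}
It does not refer to the Grassmann algebra in which the fields take their values.

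We will also use variables adapted to a system $e=\p_t^\nu z-g$. Here $\nu=1$ for
the fermions, and either $\nu=1$ or $\nu=2$ for all the bosons. The function $g$
depends only on the data variables, which in general are the $z_K$ with
$K_0<\nu$. It has degree zero for bosons and degree one for fermions. We replace
each $\p^K\p_t^\nu z$ by $e_K=\p^Ke$, and give $e_K$ the degree and weight of the
variable it replaces. Appendix~\ref{app:A} shows that, for large enough $\kappa$
and any $r\geq2\kappa$, this is an invertible change of variables that preserves
the weight of every function.

Let $[f]$ be the value of $f$ at $e_K=0$, a function of the data variables. Then
\begin{equation}
f=[f]+\sum_Ke_Kh^K\,,\qquad
h^K=\int_0^1d\tau\,\frac{\p f}{\p e_K}\bigg|_{e\to\tau e}\,,
\label{division}
\end{equation}
where all the $e_K$ are rescaled by $\tau$ and the sum is finite. We have
$w(h^K)\leq w(f)-w(e_K)$ and $w(e_K)\geq\|K\|-r$. Integration by parts therefore
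gives
\begin{equation}
f\simeq[f]+e\,\xi\,,\qquad \xi=\sum_K(-\p)^Kh^K\,,\qquad
w([f])\leq w(f)\,,\qquad w(\xi)\leq w(f)+r\,.
\label{division2}
\end{equation}

\subsection{Inversion of substitutions and operators}
\label{sec:inv}

The bound \eqref{pauli} has two consequences. In the first, $y$ runs over either
the $z_K$ or the adapted variables.

(a) \emph{Suppose that each $\Delta_y$ has the parity of $y$, has degree at least
$\deg y+2$, and obeys $w(\Delta_y)\leq w(y)+c$, with an integer $c\geq0$
independent of $y$. Then the substitution $\Phi f=f(y+\Delta)$ is invertible on
local functions.}

The substitution is defined by Taylor expansion, which is finite because each
$\Delta_y$ is nilpotent. Each insertion $\Delta_y\,\p/\p y$ raises the degree by
at least two and the weight by at most $c$. A term of $(\Phi-1)^jf$ contains
$l\geq j$ insertions, so it has $q\geq2l$ and $w\leq w(f)+cl\leq w(f)+cq$. By
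Eq.~\eqref{pauli}, it vanishes for $2j>C_c+w(f)$. Hence
\begin{equation}
\Phi^{-1}f=\sum_{j\geq0}(1-\Phi)^jf
\end{equation}
is a finite sum. If a larger $r$ is needed to make $w(f)$ finite, the hypothesis
persists with a larger $c$.

In particular, consider a shift $z\to z+X$, with $X$ local and of degree at least
two for bosons and at least three for fermions. It has $\Delta_{z_K}=\p^KX$, and
(a) applies with $c=w(X)+r$. Since $\Phi$ then commutes with $\p_\mu$, its inverse
is the local redefinition $z\to\Phi^{-1}z$.

(b) \emph{If all coefficients of a matrix differential operator
$\op M=\sum_KM_K\p^K$ have positive degree, then $1+\op M$ is invertible.}

Indeed, let $c=\max_K[w(M_K)+\|K\|]$. By Eq.~\eqref{rules}, the coefficients of
$\op M^j$ have $q\geq j$ and $w\leq cj\leq cq$. Thus $\op M^j=0$ for $j>C_c$, and
the geometric series for the inverse is finite.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
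\section{Ghost-free scalar-fermion theories}
\label{sec:III}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our general criterion is the following.
\begin{quote}
\emph{The theory \eqref{action} is ghost-free if and only if its leading system is
normal and satisfies Eq.~\eqref{positive}. In particular, $\Lag^{(\geq4)}$ is
subject to no condition.}
\end{quote}
Necessity was shown in Eq.~\eqref{lead}, and sufficiency will be shown in
Sec.~\ref{sec:V}. In this section, we work out the condition on the leading
system.

\subsection{Lagrangians with arbitrarily many derivatives}

The following Lagrangians are ghost-free:
\begin{equation}
\Lag=\Lag^{(0)}(\phi,\dot\phi,\p_i\phi,\p_i\p_j\phi,\dots)
+\frac i2\theta^TJ\dot\theta-{\cal V}+\Lag^{(\geq4)}\,,\qquad
\det A^{(0)}\neq0\,,\qquad J=J^T>0\,.
\label{class}
\end{equation}
Here $A^{(0)}_{ab}=\p^2\Lag^{(0)}/\p\dot\phi^a\p\dot\phi^b$, the dots stand for
spatial derivatives of $\phi$, and ${\cal V}$ is any bilinear without time
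derivatives of $\theta$. The matrix $J$ and the coefficients of ${\cal V}$ may
depend on scalar derivatives of any order, including time derivatives. The term
$\Lag^{(\geq4)}$ may contain any derivatives of all the fields.

To check the criterion, note that $E_\phi^{(0)}=-A^{(0)}(\ddot\phi-F^{(0)})$ and
$\op L=J(\p_t+\op L')$, with $\op L'$ a spatial operator. Applying
Eq.~\eqref{division} to the coefficients of $\op L'$, we get
$\op L\theta=J(\dot\theta-\Gamma\theta)+\op U'(\ddot\phi-F^{(0)})$ for some
operator $\op U'$, where $\Gamma=-[\op L']$. This has the triangular form
\eqref{lead} with invertible diagonal blocks, and $\Omega=[J]$ is positive.

\subsection{Degeneracy condition for Lagrangians with first derivatives}

Now take any Lorentz-invariant
$\Lag(\phi,\p\phi,\psi,\p\psi,\psib,\p\psib)$ with $\det A^{(0)}\neq0$. This is
the general setting of Ref.~\cite{KSY2}, with arbitrary $n$ and $N$ and arbitrary
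nonlinearity in the derivatives. Its fermion operator is
\begin{equation}
\op L=-k^{\mu\nu}\p_\mu\p_\nu+J\p_t+J^i\p_i+(\text{a matrix})\,,
\end{equation}
where the $k^{\mu\nu}=k^{\nu\mu}$ are antisymmetric matrices depending on
$(\phi,\p\phi)$. Up to a constant factor and a change of basis, $k\equiv k^{00}$
is $D^{(0)}$, the fermionic kinetic matrix at vanishing fermions. We claim that
\emph{the theory is ghost-free if and only if}
\begin{equation}
D^{(0)}=0\qquad\text{and}\qquad J>0\,.
\label{iff}
\end{equation}
The first condition is just the degree-zero part of Eq.~\eqref{MDC}.

Suppose first that $k=0$ on an open set. Lorentz invariance then gives
$k^{\mu\nu}n_\mu n_\nu=0$ for all unit covectors $n$ close to $dt$, so
$k^{\mu\nu}=0$. The operator $\op L$ is of first order, $J$ is symmetric, and
$\op W=\Omega=J$ on the scalar shell. Invertibility of $\op W$ and
Eq.~\eqref{positive} require $J>0$. Conversely, $J>0$ puts the theory in the class
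\eqref{class}.

It remains to exclude ghost-free theories with $k\neq0$, in which the extra modes
might be removed by a longer chain of constraints. Suppose there is one, and
restrict to an open set on which $k$ has constant nonzero rank. Let $\Pi$ be the
orthogonal projector onto $\ker k$. Since $k$ is antisymmetric, $1-\Pi$ projects
onto its range. The coefficient of $\p_t^2$ in $\op L=\op W\op T$ fixes $\op Q=k$
in Eq.~\eqref{Omega}, so
\begin{equation}
\op W=\Omega+\op T^*k\,,\qquad \op W\Pi=\Omega\Pi\,.
\end{equation}
Define $\op Y=(1-\Pi)\op W^{-1}$. It is nonzero, so
$\op Y=Y\p_t^{\,j}+(\text{lower powers of }\p_t)$ for some $j\geq0$ and some
spatial operator $Y\neq0$. It satisfies
\begin{equation}
\op Y\op W=1-\Pi\,,\qquad \op Y\,\Omega\Pi=0\,.
\end{equation}
The coefficient of $\p_t^{\,j+1}$ in the first equation gives $Yk=0$, that is,
$Y=Y\Pi$. The coefficient of $\p_t^{\,j}$ in the second gives $Y\Omega\Pi=0$.
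Therefore
\begin{equation}
Y\Omega Y^*=Y\Omega\Pi Y^*=0\,.
\end{equation}
Equation~\eqref{positive} now forces $Y^*\chi=0$ for every test function $\chi$
and all scalar data in the open set. Hence $Y=0$, a contradiction. This proves
Eq.~\eqref{iff}.

\subsection{Quadratic theory with one Weyl field}

We apply Eq.~\eqref{iff} to the general quadratic Lagrangian of Ref.~\cite{KSY2},
in the notation used there. Its coefficients are functions of $\phi^a$,
$\Psi=\psi\psi$, and $\Psib=\psib\psib$. The bilinear terms containing derivatives
of the fermion are
\begin{align}
&P^{(2)}\bigl(\psib\sigmab^\mu\p_\mu\psi-\p_\mu\psib\sigmab^\mu\psi\bigr)
+\Bigl\{\Bigl[S^{(1)}_a\eta^{\mu\nu}\psi_\alpha
+S_a^{(2)}(\sigma^{\mu\nu}\varepsilon)_{\alpha\beta}\psi^\beta\Bigr]
\p_\mu\phi^a\p_\nu\psi^\alpha\nonumber\\
&\qquad+\frac12\Bigl[W_1\eta^{\mu\nu}\varepsilon_{\alpha\beta}
+W_3(\sigma^{\mu\nu}\varepsilon)_{\alpha\beta}\Bigr]
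\p_\mu\psi^\alpha\p_\nu\psi^\beta+{\rm H.c.}\Bigr\}\,,
\end{align}
with the coefficients evaluated at $\Psi=\Psib=0$. (The superscripts on $P$ and
$S$ are labels.) The condition $D^{(0)}=0$ removes $W_1$ from this expression. The
$S^{(1)}$ term is proportional to $\p^\mu\phi^a\p_\mu\Psi$ and does not contribute
to $J$. We integrate the $W_3$ term by parts and use the basis
$(\psi^\alpha,\psib^{\dot\alpha})$, which is unitarily related to $\theta$. Then
\begin{equation}
J=\begin{pmatrix}Z&i\Sigma^\dagger\\-i\Sigma&Z\end{pmatrix},\qquad
Z=-2iP^{(2)}\,,\qquad \Sigma=b_i\,\sigma^{i0}\varepsilon\,,\qquad
b_i=2S_a^{(2)}\p_i\phi^a-\p_iW_3\,.
\end{equation}
Since $4\Sigma\Sigma^\dagger=|{\bf b}|^2+i({\bf b}\times{\bf b}^*)\cdot{\bm\sigma}$,
the four eigenvalues of $J$ are
$Z\pm\frac12(|{\bf b}|^2\pm|{\bf b}\times{\bf b}^*|)^{1/2}$. The theory is thus
ghost-free if and only if, at $\Psi=\Psib=0$,
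\begin{equation}
W_1=0\,,\qquad 2Z>\sqrt{|{\bf b}|^2+|{\bf b}\times{\bf b}^*|}\,.
\label{quadratic}
\end{equation}
The three further relations imposed in Ref.~\cite{KSY2} on the quartic couplings
$W_2$, $Q_1$, and $Q_3$ are unnecessary, and so is the vanishing of the
fermion-dependent part of $W_1$. On the other hand, $\det J\neq0$ does not ensure
positive norm. For real ${\bf b}$ with $|{\bf b}|>2Z>0$, the determinant is
nonzero but two eigenvalues are negative.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hamiltonian formulation}
\label{sec:IV}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If Eq.~\eqref{MDC} fails by nilpotent terms, the momenta of the original variables
do not obey regular primary constraints~\cite{KSY1}. We show that a change of
variables removes this difficulty.

Let $\Ham^{(0)}$ be the Legendre transform of $\Lag^{(0)}$ with respect to
$\dot\phi$. In Eq.~\eqref{class}, replace $\Lag^{(0)}$ by
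$p_a\dot\phi^a-\Ham^{(0)}$ and leave the other terms unchanged. This gives an
equivalent Lagrangian, because $p_a$ is fixed algebraically by its own equation.
In this section $z=(\phi,p,\theta)$, and $p$ is weighted like $\phi$. The result
is as follows.
\begin{quote}
\emph{For every theory \eqref{class}, a local redefinition of $(\phi,p,\theta)$
with a local inverse brings the Lagrangian to the form}
\begin{equation}
\Lag\simeq p_a\dot\phi^a+\frac i2\theta^T\dot\theta-\Ham\,,
\label{canonical}
\end{equation}
\emph{where $\Ham$ is a local function containing no time derivative.}
\end{quote}
Each step below is the usual removal of terms proportional to the field
equations~\cite{Damour,Grosse,Cheng}. What has to be proved is that every step is
exactly invertible and that finitely many steps suffice.

\subsection{Bilinear terms}

The rescaling $\theta\to J^{-1/2}\theta$ is invertible, since it leaves the bosons
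unchanged. It sets $J=1$ and preserves the form \eqref{class}. Define
\begin{equation}
e_\phi=\dot\phi-\frac{\p\Ham^{(0)}}{\p p}=\frac{\delta S^{(0)}}{\delta p}\,,\qquad
e_p=\dot p+\frac{\delta}{\delta\phi}\int d^3x\,\Ham^{(0)}
=-\frac{\delta S^{(0)}}{\delta\phi}\,.
\end{equation}
Applying Eq.~\eqref{division} to the coefficients of ${\cal V}$ and integrating by
parts, we get $-{\cal V}\simeq-\Ham^{(2)}+e_\phi\xi_\phi+e_p\xi_p$. Here
$\Ham^{(2)}$ contains no time derivative, and the $\xi$'s have degree two. The
shift $\phi\to\phi+\xi_p$, $p\to p-\xi_\phi$ is invertible by (a). It cancels the
last two terms, and its other effects have degree at least four. We arrive at
\begin{equation}
\Lag\simeq\Lag_*+\sum_{q\geq4}\Lag^{(q)}\,,\qquad
\Lag_*=p_a\dot\phi^a-\Ham^{(0)}+\frac i2\theta^T\dot\theta-\Ham^{(2)}\,,
\label{start}
\end{equation}
with a finite sum. The bilinear part defines
$e_\theta=-i\,\delta S^{(2)}/\delta\theta$, which is $\dot\theta$ minus a function
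of the data variables.

\subsection{Terms with four or more fermions}

Choose $\kappa$ and $r$ so that Eq.~\eqref{division2} holds for
$e=(e_\phi,e_p,e_\theta)$ and all terms of Eq.~\eqref{start} have finite weight.
Then choose an integer $s$ such that
\begin{equation}
s\geq w(\Lag_*)+4r\,,\qquad
w(\Lag^{(q)})\leq s(q-3)\quad\text{for all }q\geq4\,.
\label{bound}
\end{equation}
We keep $\kappa$, $r$, and $s$ fixed from now on.

Suppose that Eq.~\eqref{bound} holds, and let $q\geq4$ be the lowest degree at
which the sum in Eq.~\eqref{start} contains time derivatives. Write
$\Lag^{(q)}\simeq[\Lag^{(q)}]+e\,\xi$ as in Eq.~\eqref{division2}, and perform the
shift
\begin{equation}
z\to z+X\,,\qquad (X_\phi,X_p,X_\theta)=(\xi_p,-\xi_\phi,-i\xi_\theta)\,.
\label{shift}
\end{equation}
The bosonic components of $X$ have degree $q$, and $X_\theta$ has degree $q-1$.
The shift is real, and it is invertible by (a). One bosonic insertion in
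$\Lag_*^{(0)}$ and one fermionic insertion in $\Lag_*^{(2)}$ add up to $-e\,\xi$,
modulo a total derivative. They therefore replace $\Lag^{(q)}$ by $[\Lag^{(q)}]$,
which has no time derivative and still obeys Eq.~\eqref{bound}.

To control the other terms, define for each term
\begin{equation}
\rho=\text{weight}-s\times\text{degree}\,,
\end{equation}
so that the second condition in Eq.~\eqref{bound} reads $\rho\leq-3s$. An
insertion $(\p^KX)\,\p/\p z_K$ raises the weight by at most
$w(X)+r\leq s(q-3)+2r$. It raises the degree by $q$ if $z$ is bosonic, and by
$q-2$ if $z$ is fermionic. The change in $\rho$ is thus bounded by
\begin{equation}
\delta\rho\leq-3s+2r\quad(\text{bosonic})\,,\qquad
\delta\rho\leq-s+2r\quad(\text{fermionic})\,.
\end{equation}
Neither bound is positive. With $w_*=w(\Lag_*)$, the remaining new terms are
\begin{equation}
\begin{array}{l|c|c}
\text{origin}&\text{degree at least}&\rho\text{ at most}\\ \hline
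\text{two or more insertions in }\Lag_*^{(0)}&2q&w_*-6s+4r\\
\text{one bosonic insertion in }\Lag_*^{(2)}&q+2&w_*-5s+2r\\
\text{two or more insertions in }\Lag_*^{(2)}&2q-2&w_*-4s+4r\\
\text{one or more insertions in }\Lag^{(\geq4)}&q+2&-3s
\end{array}
\end{equation}
In every row the degree is at least $q+2$, and $\rho\leq-3s$ by the choice of $s$.
The shift thus removes the time derivatives at degree $q$, leaves the lower
degrees unchanged, and preserves Eq.~\eqref{bound} \emph{with the same $s$}.

By Eq.~\eqref{pauli}, any Lagrangian obeying Eq.~\eqref{bound} has $\Lag^{(q)}=0$
for $q>C_s$. The procedure therefore ends after fewer than $C_s/2$ shifts. Their
composition is local and has a local inverse, which proves
Eq.~\eqref{canonical}.

In the new variables, the fermionic momenta obey the $4N$ constraints
$\pi_A+\frac i2\theta^A=0$, with the constant bracket matrix
$-i\delta_{AB}\delta^3({\bf x}-{\bf y})$. They are second class, and there is no
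secondary constraint. The number of d.o.f. is $(2n+8N-4N)/2=n+2N$. The Dirac
bracket leads to the anticommutator
$\{\hat\theta^A({\bf x}),\hat\theta^B({\bf y})\}_+
=\delta^{AB}\delta^3({\bf x}-{\bf y})$,
which is positive and has no field-dependent correction.

\subsection{Examples}

For one Weyl field and $\kappa=1$, Eq.~\eqref{fermi} with $s=0$ says that a
nonzero term has $w\geq q-4$. Consider
\begin{equation}
\Lag=i\psib\sigmab^\mu\p_\mu\psi
+\Psi\Psib\,\bigl(\lambda\,\p_\mu\psi\,\p^\mu\psi+{\rm H.c.}\bigr)\,.
\end{equation}
It has $W_1\propto\lambda\Psi\Psib$ and violates Eq.~\eqref{MDC}. Put
$v=-\sigma^0\sigmab^i\p_i\psi$, so that the free equation is $\dot\psi=v$. The
shift $\psib\to\psib+i\lambda\Psi\Psib\,(\dot\psi+v)\sigma^0$, with its conjugate,
adds $-\lambda\Psi\Psib(\dot\psi\dot\psi-vv)+{\rm H.c.}$ to the free term. Every
other new term has $(q,w)=(6+4l,\,2+l)$ with $l\geq1$, and vanishes. The exact
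Hamiltonian density is
\begin{equation}
\Ham=-i\psib\sigmab^i\p_i\psi
-\Psi\Psib\,\bigl[\lambda\,(vv-\p_i\psi\,\p_i\psi)+{\rm H.c.}\bigr]\,.
\end{equation}

A family with unbounded derivative order is
\begin{equation}
\Lag_m=i\psib\sigmab^\mu\p_\mu\psi
+\lambda\,\p_{\mu_1}\cdots\p_{\mu_m}\Psib\;\p^{\mu_1}\cdots\p^{\mu_m}\Psi\,,
\qquad m\geq1\,,
\label{family}
\end{equation}
with real $\lambda$. All its members belong to the class \eqref{class}. The
construction is homogeneous in the numbers of fields and derivatives, so the part
of $\Ham$ of order $\lambda^j$ has $2j+2$ fermions and $1+j(2m-1)$ spatial
derivatives. With only three directions available, $C_s$ in Eq.~\eqref{fermi}
becomes $4\binom{s+4}{4}$. Taking $s=m-1$, we find that $\Ham$ is a polynomial in
$\lambda$ of order at most $4\binom{m+3}{4}+1-2m$. For $m=1$, which already
violates Eq.~\eqref{MDC}, it is at most cubic.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
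\section{Euler-Lagrange equations}
\label{sec:V}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we return to the original fields and prove the sufficiency part
of the general criterion. We begin with a point-particle example.

\subsection{Example: One complex Grassmann-odd variable}

The Lagrangian
$L=i\bar\zeta\dot\zeta+\lambda\,\bar\zeta\zeta\dot{\bar\zeta}\dot\zeta$ is of the
type set aside in Ref.~\cite{KSY1} because its constraints are irregular. Its
equation of motion contains $\ddot\zeta$:
\begin{equation}
E=(i+\lambda\op M)\dot\zeta\,,\qquad
\op M=2\zeta\dot{\bar\zeta}+\zeta\bar\zeta\,\p_t\,.
\end{equation}
The expression $\op M^2\dot\zeta$ has five fermions and three derivatives. Five
distinct variables among $\zeta$, $\bar\zeta$, and their time derivatives carry at
least $0+0+1+1+2=4$ derivatives, so $\op M^2\dot\zeta=0$. Hence
$\dot\zeta=(-i+\lambda\op M)E$, and $E=0$ is equivalent to $\dot\zeta=0$ for every
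$\lambda$.

\subsection{General argument}

Suppose that the leading system is normal. Truncating its normal form as in
Sec.~\ref{sec:II}, we may assume Eq.~\eqref{lead}. Then
\begin{equation}
(\op U^\lead)^{-1}E=e+R\,,
\end{equation}
where $R$ is local, of degree at least two in the scalar rows and at least three
in the fermionic rows. It may contain time derivatives of any order.

In the variables adapted to $e$, let $\Phi$ fix the data variables and send $e_K$
to $e_K+\p^KR$. We have $w(\p^KR)\leq w(e_K)+w(R)+r$, so $\Phi$ is invertible by
(a). Put $f=\Phi^{-1}e$. The difference $f-e$ has degree at least two, and
Eq.~\eqref{division} gives
\begin{equation}
f=e+[f]+\sum_Ke_Kh^K\,,
\end{equation}
where $[f]$ has degree at least two and the $h^K$ have positive degree. We apply
$\Phi$, which respects products and fixes $[f]$, and obtain
\begin{equation}
e-[f]=(e+R)+\sum_K\p^K(e+R)\,\Phi h^K\equiv(1+\op M)(e+R)\,.
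\end{equation}
The coefficients of $\op M$ have positive degree, so $1+\op M$ is invertible by
(b). Therefore
\begin{equation}
E=\op U^\lead(1+\op M)^{-1}\bigl(e-[f]\bigr)\,.
\label{reduced}
\end{equation}
Since $[f]$ is a local function of the data variables, this is
Eq.~\eqref{normal}. The operator $\Omega$ depends only on the leading system, so
Eq.~\eqref{positive} carries over. This completes the proof of the criterion.

Equation~\eqref{reduced} is an off-shell identity. No coupling constant has been
assumed small, and no solution has been discarded.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Field redefinition}
\label{sec:VI}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A bosonic redefinition with derivatives is invertible only under restrictive
conditions~\cite{Babichev}. For fermionic corrections there is no such
restriction. For a local redefinition $z\to\tilde z(z,\p z,\dots)$, define its
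leading part as $(\tilde\phi^{(0)},\tilde\theta^{(1)})$.
\begin{quote}
\emph{A local redefinition has a local inverse if and only if its leading part
has one.}
\end{quote}
Taking leading parts commutes with composition, which gives necessity. Conversely,
composing with the inverse of the leading part leaves a shift $z\to z+X$ of the
kind inverted in Sec.~\ref{sec:inv}.

Such maps relate theories that derivative-free redefinitions cannot relate. The
simplest model with the irremovable cross term of Ref.~\cite{KSY2} is
\begin{equation}
\Lag=\frac12(\p\phi)^2+i\psib\sigmab^\mu\p_\mu\psi
+\bigl(\lambda\Psib\,\p_\mu\phi\;\psi\p^\mu\psi+{\rm H.c.}\bigr)\,,\qquad
{\rm Im}\,\lambda\neq0\,.
\end{equation}
Apply the covariant and invertible redefinition
$\psib\to\psib+i\lambda\Psib\,\p_\mu\phi\,\psi\sigma^\mu$, with its conjugate. At
degree four, the free term changes by
$-\lambda\Psib\,\p_\mu\phi\,\psi(\eta^{\mu\nu}+2\sigma^{\mu\nu})\p_\nu\psi
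+{\rm H.c.}$
All other new terms have at least six fermions, at most one of which is
differentiated, so they vanish. We obtain exactly
\begin{equation}
\Lag\simeq\frac12(\p\phi)^2+i\psib\sigmab^\mu\p_\mu\psi
-\bigl(2\lambda\Psib\,\p_\mu\phi\;\psi\sigma^{\mu\nu}\p_\nu\psi+{\rm H.c.}\bigr)\,.
\end{equation}
An interaction remains, but $\sigma^{00}=0$ implies ${\cal B}={\cal C}=D=0$. In
this model, the obstruction to a trivially degenerate kinetic matrix is thus
specific to derivative-free maps.

It is then natural to ask whether all our theories are first-derivative theories
in other variables. They are not. Consider Eq.~\eqref{family} with
$\lambda\neq0$, together with $n$ free massless scalars. Suppose that an
invertible local Poincar\'e-covariant redefinition, regular at the vacuum, maps it
to a first-derivative Lagrangian with $\det A^{(0)}\neq0$. We use the standard
result that such a map preserves on-shell tree amplitudes, once the external
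states are identified through its linear part~\cite{Equivalence}.

By covariance, the linear part acts on the fermion as
$\psi\to a(\Box)\psi+b(\Box)\sigma^\mu\p_\mu\psib$, with polynomials $a$ and $b$.
On shell this is a constant rescaling. Now scale generic momenta by $\Lambda$ in
the four-fermion amplitude. The external spinors give $\Lambda^2$. In the
first-derivative theory, a contact vertex carries at most four momenta. The only
other tree diagrams join two cubic vertices, each with at most three momenta, by a
scalar propagator of order $\Lambda^{-2}$. The amplitude is therefore
$O(\Lambda^6)$. For Eq.~\eqref{family}, however, the single vertex gives
\begin{equation}
|{\cal M}|\propto|\lambda|\,\bigl|(p_1+p_2)^2\bigr|^{m+1}\propto\Lambda^{2m+2}\,,
\end{equation}
where $p_1$ and $p_2$ are the momenta of the two $\psi$ legs. This is a
contradiction for $m\geq3$. The same scaling distinguishes different values of
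$m$. We thus have infinitely many mutually inequivalent ghost-free theories, none
of which is covariantly equivalent to a theory in the general first-derivative
class of Ref.~\cite{KSY2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and discussion}
\label{sec:VII}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have shown that a local scalar-fermion theory is ghost-free exactly when its
fermion-free scalar equation and its linear fermion equation are normal with
positive fermionic norm. For first-derivative Lagrangians this reduces to
Eq.~\eqref{iff}, and for the quadratic theory with one Weyl field to
Eq.~\eqref{quadratic}. Every theory in the class \eqref{class} has the finite
canonical form \eqref{canonical}. For this class, that answers the question raised
in Ref.~\cite{KSY2} of how far a healthy fermionic theory with higher derivatives
can be simplified by a change of variables.

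The scope of these results is as follows. Like those of Refs.~\cite{KSY1,KSY2},
they concern Grassmann-valued classical fields and their canonical brackets. They
do not apply when fermion bilinears are replaced by ordinary numbers, since the
termination bound is then lost. They make no claim about hyperbolicity of the
leading system, a lower bound on the energy, or loop corrections. In particular,
the growing amplitudes of Sec.~\ref{sec:VI} still imply a strong-coupling scale.
The canonical variables are not manifestly Lorentz covariant. Finally, our
criterion refers to theories whose free data are $(\phi,\dot\phi,\theta)$, and
does not classify theories with fewer d.o.f.

Two problems remain. When the bilinear part itself contains higher time
derivatives of the fermions, the criterion leaves a linear problem, whose
solutions we have not listed. It would also be useful to extend the finite
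canonical form to the degenerate gravitational sectors of
Refs.~\cite{Deffayet,Ganz}.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weights of the adapted variables}
\label{app:A}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $e=\p_t^\nu z-g$ be as in Sec.~\ref{sec:II}. Choose $\kappa$ at least as large
as the number of spatial derivatives on any variable in $g$, and take
$r\geq2\kappa$. Every variable $z_{K'}$ in $g$ then has $\|K'\|\leq\nu\kappa$,
with the value of $\nu$ belonging to that variable. In particular, the bosonic
variables in $g$ have weight zero. We first show that
\begin{equation}
w(\p^Kg)\leq w(y)\,,\qquad y=\p^K\p_t^\nu z\,.
\label{gbound}
\end{equation}
For a fermion, $g$ is linear in the odd variables, so $w(g)\leq\kappa$ and
$w(\p^Kg)\leq\|K\|+\kappa=w(y)$. For a boson, the chain rule writes $\p^Kg$ as a
sum of coefficients of weight zero times products $\prod_jz_{K'_j+K_j}$, with
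$\sum_jK_j=K$. Put $a=r-\nu\kappa\geq0$. The weight of such a product is at most
\begin{equation}
\sum_j\max(\|K_j\|-a,0)\leq\max(\|K\|-a,0)=w(y)\,,
\end{equation}
which proves Eq.~\eqref{gbound}.

Define the rank of $z_{K'}$ as $K_0'-\nu$, so that the data variables are those of
negative rank. The variable $y$ has rank $K_0$, while $\p^Kg$ involves only ranks
below $K_0$. The relations $y=e_K+\p^Kg$ can therefore be solved by induction on
the rank, and they express each $y$ through finitely many adapted variables. The
bosonic $e_K$ vanish on the background, so the smooth functions involved can be
composed near it.

By Eq.~\eqref{gbound}, $e_K$ has weight at most $w(y)$ in the original variables.
By the same equation and the induction, $y$ has weight at most $w(y)$ in the
adapted variables. In particular, the bosonic variables of weight zero transform
smoothly among themselves, and the others enter polynomially. Neither direction of
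the change of variables raises the weight of a function, so the two weights agree.
The degree is preserved because $e_K$ is homogeneous of the same degree as $y$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coupling to gravity}
\label{app:B}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Sections~\ref{sec:IV} and \ref{sec:V} use neither Lorentz invariance nor the fact
that the bosons are scalars. Consider a local Lagrangian for a tetrad, scalars,
and Weyl fields that is invariant under diffeomorphisms and local Lorentz
transformations. Let $\Lag^{(0)}$ be Einstein gravity with minimally coupled
first-derivative scalars and $\det A^{(0)}\neq0$. Let $\Lag^{(2)}$ be of first
order in derivatives of the fermions, with $J>0$. Its coefficients may contain the
curvature and any derivatives of the scalars, and $\Lag^{(\geq4)}$ is arbitrary.

Work in the synchronous gauge $ds^2=dt^2-\gamma_{ij}dx^idx^j$, with the tetrad
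$(dt,(\gamma^{1/2})_{ij}dx^j)$. The Arnowitt-Deser-Misner kinetic matrix of
$\gamma_{ij}$ is invertible. The gauge-fixed Lagrangian is therefore of the form
\eqref{class}, with $\gamma_{ij}$ counted among the bosons. Its equations are
normal, and it has the finite canonical form \eqref{canonical}.

We must also impose the tetrad equations lost in fixing the gauge. By local
Lorentz invariance, the antisymmetric part of the tetrad equation follows from the
fermion equation. Of the symmetric part $E^{\mu\nu}$, the components $E^{ij}$
vanish by the gauge-fixed equations. The four components $E^{0\mu}$ become local
functions of the data variables after finitely many substitutions of the normal
equations, because each substitution lowers the rank defined in
Appendix~\ref{app:A}. They are thus four constraints on the initial data.
Diffeomorphism invariance gives $\nabla_\mu E^{\mu\nu}=0$ when the matter
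equations hold. With $E^{ij}=0$, this expresses $\p_tE^{0\nu}$ as a linear
combination of the $E^{0\mu}$ and their spatial derivatives, so no further
constraint arises. In this gauge, the theory therefore has the same initial data
and the same number of constraints as the minimally coupled one.

\end{document}
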